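\documentclass[preprint,amsmath,amssymb,amsfonts,aps,prd]{revtex4-1}

\newcommand*{\E}{\mathrm{e}}
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\alphas}{\alpha_{S}}
\newcommand*{\eps}{\epsilon}
\newcommand*{\MSbar}{\overline{\mathrm{MS}}}
\newcommand*{\dk}{\frac{\D k^{2}}{k^{2}}}
\newcommand*{\Gb}{\bar{\Gamma}}
\newcommand*{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand*{\Sec}[1]{Sec.~\ref{#1}}

\begin{document}
\title{Next-to-Leading Logarithmic Threshold Resummation of the Quark-Gluon
Channel in the Rapidity and $x_F$ Distributions of Lepton Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double-Mellin threshold resummation of the rapidity and $x_F$ distributions
in lepton pair production (LPP) is extended from the quark-antiquark channel to
the quark-gluon channel. We show that the $Q^2$ derivative of the ratio of the
two coefficient functions exponentiates to all logarithmic orders, and we
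compute it in closed form at next-to-leading logarithmic (NLL) accuracy with a
running coupling. This gives the NLL quark-gluon coefficient function when the
quark distributions are defined so as to diagonalize the large-$N$ evolution.
For $\MSbar$ distributions it gives the three highest logarithms at every order
in $\alphas$. Only the highest one had been resummed before, and only for the
rapidity-integrated cross section. The results are checked against the NNLO
cross section and the three- and four-loop splitting functions.
\end{abstract}

\maketitle

\section{\label{secIntro}Introduction}
Lepton pair production (LPP) at large rapidity $Y$ or large $x_F$ constrains the
parton distribution functions (PDFs) at large momentum fractions. In this region
the perturbative series contains threshold logarithms, which can be summed to
all orders~\cite{Sterman,CT}. Westmark and Owens~\cite{WO} showed that a good
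fit to fixed-target data at high $x_F$ requires a resummation that keeps one
Mellin variable for each incoming parton. Their formula builds on
Ref.~\cite{CT} and has next-to-leading logarithmic (NLL) accuracy.

That formula describes only quark-antiquark annihilation. The quark-gluon
coefficient function is smaller by one power of the Mellin variable of the
gluon. It multiplies the gluon PDF, however, and the suppression is lost if the
sea falls faster than the gluon by one power of $1-x$. There is thus good reason
to treat the two channels with the same accuracy.

The quark-antiquark channel has since been resummed at NNLL
accuracy~\cite{BDDR}, and its first power corrections have been
studied~\cite{AMRST,BLVW}. Lustermans, Michel, and Tackmann~\cite{LMT}
factorized the cross section in the limit where only one parton is at threshold.
This limit has been resummed at N$^3$LL accuracy in Ref.~\cite{MV} and treated
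in direct QCD in Ref.~\cite{DFRT}. It contains the quark-gluon channel, but the
threshold logarithms on the gluon side remain inside a fixed-order matching
coefficient. Their resummation is identified in Ref.~\cite{LMT} as a separate
problem.

For the rapidity-integrated quark-gluon cross section, the highest logarithm at
each order was found by Lo Presti, Almasy, and Vogt~\cite{LAV} and derived by
van Beekveld, Vernazza, and White~\cite{BVW}. A factorization formula for the
bare cross section is available~\cite{BJV}, and its collinear and soft functions
have been renormalized~\cite{LNSW,BJSW}. Their convolution diverges at an
endpoint in four dimensions, and this has obstructed further progress. In deep
inelastic scattering (DIS), the three highest logarithms of the off-diagonal
splitting and coefficient functions have been inferred from high-order
expansions~\cite{Vogt,ASV,ALV}, and effective theory treatments have reached the
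leading logarithms~\cite{BGJSVW,BSS}. To our knowledge, the quark-gluon channel
of LPP has not been resummed beyond its highest logarithm, with or without a
rapidity measurement.

Here we resum this channel at NLL accuracy in both Mellin variables. We borrow
from Refs.~\cite{Vogt,ASV,BGJSVW,BVW} the idea of combining the scale structure
of a bare cross section with the cancellation of its poles. The use of a $Q^2$
derivative is related to the physical kernels of Ref.~\cite{SMVV}. The new step
is to show that pole cancellation fixes the entire NLL function from the term in
which the soft function is at lowest order. The divergent convolution then never
has to be renormalized.

The notation is set in \Sec{secResum}, and the published results on which we
rely are stated in \Sec{secQG}. The new formula is presented, derived, and
tested in \Sec{secNew}. Our conclusions are given in \Sec{secConclude}.

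\section{\label{secResum}Threshold Resummation}
Let $Q$ be the mass of the lepton pair and $\tau=Q^2/s$. As in Ref.~\cite{WO},
the moments $N_{1,2}$ are conjugate to $x^0_{1,2}=\sqrt{\tau}\,\E^{\pm Y}$ for
the rapidity distribution and to
$x^0_{1,2}=\frac12(\sqrt{x_F^2+4\tau}\pm x_F)$ for the $x_F$ distribution. With
a quark taken from the first hadron, the terms of interest are
\begin{equation}
\tilde\sigma=\tilde q(N_1)\left[\tilde C_{q\bar q}\,\tilde{\bar q}(N_2)
+\tilde C_{qg}\,\tilde g(N_2)\right].\label{eqSIGMA}
\end{equation}
The remaining ones follow from $q\leftrightarrow\bar q$ and
$1\leftrightarrow2$. In each coefficient function we keep the leading power as
$N_1,N_2\to\infty$ at an arbitrary fixed ratio.

At this accuracy the two distributions have the same coefficient functions, up
to their LO normalization. To see this, let $x_{1,2}'$ be the light-cone
momentum fractions of the pair and $q_T$ its transverse momentum, so that
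$x_1'x_2'=x_1^0x_2^0(1+q_T^2/Q^2)$. The $x_i'$ have the same ratio as the
$x_i^0$ in the first case and the same difference in the second. In both cases,
therefore, $1\le x_i'/x_i^0\le1+q_T^2/Q^2$. If the partons carry fractions
$x_i$, the radiation takes fractions $y_i=1-x_i'/x_i$ of their momenta, and
$q_T^2\le x_1x_2s\,y_1y_2$. Hence $1-x_i^0/x_i=y_i+\mathcal O(y_1y_2)$, and both
Mellin weights reduce to $\exp(-N_1y_1-N_2y_2)$.

We use one scale $\mu$ for factorization and renormalization, and write $a(k^2)$
for the running coupling, with $\alphas=a(\mu^2)$. In $4-2\eps$ dimensions,
\begin{equation}
\frac{\D a}{\D\ln k^2}=\beta(a)=-\eps a-b_0a^2(1+b_1a+\ldots),\qquad
b_0=\frac{11C_A-4T_Rn_f}{12\pi}.\label{eqBETA}
\end{equation}
The $\MSbar$ anomalous dimensions, defined by
$\D\tilde f_i/\D\ln\mu^2=\gamma_{ij}\tilde f_j$, behave at large $N$
as~\cite{Korchemsky,VMV}
\begin{equation}
\gamma_{ii}=-A_i(a)L+B_i(a),\qquad \gamma_{qg}=\frac{p(a,L)}{N},\qquad
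L=\ln N+\gamma_E ,\label{eqGAMMA}
\end{equation}
where $q$ is a single quark or antiquark flavor. The expansions begin with
$A_i=(C_i/\pi)\,a(1+ha+\ldots)$, $B_q=b_qa+\ldots$, $B_g=b_0a+\ldots$, and
$p=\kappa a+\ldots$. Here $C_q=C_F$, $C_g=C_A$, and
\begin{equation}
h=\frac{1}{2\pi}\left[C_A\left(\frac{67}{18}-\zeta_2\right)
-\frac{10}{9}T_Rn_f\right],\qquad
b_q=\frac{3C_F}{4\pi},\qquad\kappa=\frac{T_R}{2\pi}.
\end{equation}
We also define $\Delta A=A_g-A_q$, $\Delta B=B_g-B_q$, $L_i=\ln N_i+\gamma_E$,
and
\begin{equation}
\delta(a)=\Delta A\,L_2-\Delta B,\qquad c=\frac{C_A-C_F}{\pi},\qquad
\nu=\frac{C_A-2C_F}{C_A-C_F}=\frac15 .
\end{equation}
Thus $\delta=\gamma_{qq}-\gamma_{gg}$ at $N=N_2$. Under an integral over $k^2$,
anomalous dimensions are evaluated at $a(k^2)$.

For $\mu=Q$, the formula of Refs.~\cite{CT,WO} can be written as
\begin{equation}
\tilde C_{q\bar q}=\tilde C^{LO}g_0(\alphas)\exp G_q(\lambda),\qquad
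\lambda=b_0\alphas(L_1+L_2),\label{eqQQ}
\end{equation}
with $g_0=1+\mathcal O(\alphas)$. Setting $M^2=Q^2\E^{-\lambda/(b_0\alphas)}$,
the exponent is
\begin{align}
G_i(\lambda)&=\int_{M^2}^{Q^2}\dk\,A_i\ln\frac{k^2}{M^2}\nonumber\\
&=\frac{C_i}{\pi b_0^2}\bigg\{\frac{\lambda+(1-\lambda)\ln(1-\lambda)}{\alphas}
+(b_1-h)[\lambda+\ln(1-\lambda)]+\frac{b_1}{2}\ln^2(1-\lambda)\bigg\}
\label{eqG}
\end{align}
at NLL accuracy. By NLL we always mean that the relative corrections are
$\mathcal O(\alphas)$ at fixed $\alphas L_1$ and $\alphas L_2$. In the
literature on off-diagonal channels the same term often denotes just the second
highest logarithm at each order. For that counting we speak of towers: the $m$th
tower of $N_2\tilde C_{qg}$ consists of the terms of order $\alphas^n$ with
total degree $2n-m$ in $L_1$ and $L_2$.

\section{\label{secQG}The Quark-Gluon Channel in LPP}
Near threshold, the incoming gluon emits a soft quark and becomes an antiquark,
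which then annihilates. Our derivation takes three published results as input.

The first is mass factorization. The bare partonic cross sections are
$\sigma^{0}_{ij}=\tilde C_{kl}Z_{ki}(N_1)Z_{lj}(N_2)$, where $\tilde C_{kl}$ has
no poles in $\eps$. The matrix $Z-1$ contains only poles, and
$\D Z/\D\ln\mu^2=\gamma Z$, with $\gamma_{ii}$ linear in $L$ to all orders.

The second is the bare factorization formula of Broggio, Jaskiewicz, and
Vernazza (Sec.~2 of Ref.~\cite{BJV}), which holds at amplitude level. For a
quark of momentum $p_1$, a gluon of momentum $p_2$, and a soft final state $X$,
the leading term is
\begin{equation}
\mathcal M_X=C_0(Q^2)\int\D t\,J_0(t)\,S_X(t).\label{eqFACT}
\end{equation}
The hard coefficient $C_0$ is that of the quark-antiquark channel. The factor
$S_X$ is a matrix element of one soft quark field and of lightlike Wilson lines
along $p_1$ and $p_2$, and we include the tree-level collinear factor in it. The
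convolution variable is $t=2p_2\cdot l$, where $l$ is the momentum entering the
soft quark field. The collinear function $J_0$ is the radiative jet function of
Ref.~\cite{LNSW} at $p^2=-t$. It is a power series in $\alpha_0t^{-\eps}$, where
$\alpha_0$ is the bare coupling with the usual $\MSbar$ factor absorbed:
\begin{equation}
J_0(t)=1-\frac{c\,\alpha_0t^{-\eps}}{4}
\left[\frac{2}{\eps^2}-1-\zeta_2+\mathcal O(\eps)\right]+\ldots .\label{eqJ1}
\end{equation}

The third is the evolution equation of the $\MSbar$-renormalized collinear
function, due to Liu, Neubert, Schnubel, and Wang [Eqs.~(3.1)--(3.5) of
Ref.~\cite{LNSW}, scheme 1]. With $D=t\,\partial/\partial t$, it reads
\begin{subequations}\label{eqJRG}
\begin{align}
\frac{\D J(t,\mu)}{\D\ln\mu^2}&=\left[\frac12\Delta A(\alphas)\ln\frac{t}{\mu^2}
+\chi(\alphas,D)\right]J(t,\mu),\\
\chi(a,x)&=-\frac{\nu c\,a}{4}\left[\psi(1+x)+\psi(1-x)+2\gamma_E\right]
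+\mathcal O(a^2).
\end{align}
\end{subequations}
The coefficient of the logarithm is given by $\Delta A$ to all orders. The
function $\chi(a,x)$ is the eigenvalue on $t^x$ of the remaining scale-invariant
kernel, which at one loop is the Lange-Neubert kernel~\cite{LN}.

\section{\label{secNew}Enhanced Resummation in the Quark-Gluon Channel}

\subsection{\label{secFormula}Resummation Formalism}
Introduce a collinear scale and a soft scale, together with their couplings,
\begin{equation}
\mu_c^2=Q^2\E^{-L_1},\quad \mu_s^2=Q^2\E^{-L_1-L_2},\quad
a_{c,s}=a(\mu_{c,s}^2),\quad \rho=\int_{\mu_s^2}^{\mu_c^2}\dk\,a(k^2).
\end{equation}
We study the ratio of the two channels and its derivative at fixed $\mu$, $N_1$,
and $N_2$:
\begin{equation}
r=N_2\frac{\tilde C_{qg}}{\tilde C_{q\bar q}},\qquad
K=\frac{\partial r}{\partial\ln Q^2}.
\end{equation}
Our central result is that, to all logarithmic orders,
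\begin{subequations}\label{eqMAIN}
\begin{align}
K&=\kappa\,a_s\,\E^{E}F,\qquad F=\sum_{i\ge0}a_c^{\,i}F_i(\rho),\label{eqK}\\
E&=L_2\int_{\mu_c^2}^{\mu^2}\dk\,\Delta A
+\int_{\mu_s^2}^{\mu_c^2}\dk\,\Delta A\ln\frac{k^2}{\mu_s^2}
-\int_{\mu_s^2}^{\mu^2}\dk\,\Delta B,\label{eqE}
\end{align}
\end{subequations}
where each $F_i$ is a power series with constant coefficients. Only $F_0$ is
needed at NLL accuracy. In terms of $\Gb(x)=\E^{\gamma_Ex}\,\Gamma(1+x)$, it is
\begin{equation}
F_0=\Gb(-\eta)\left[\frac{\Gb(\eta/2)}{\Gb(-\eta/2)}\right]^{\nu},
\qquad\eta=c\rho .\label{eqF0}
\end{equation}

The integration constant in $r$ does not depend on the process. Let
$w(\alphas,L_2)$ be the unique power series in $\alphas$ that solves, in four
dimensions,
\begin{equation}
\beta(\alphas)\frac{\partial w}{\partial\alphas}=\delta\,w-p .\label{eqW}
\end{equation}
Then
\begin{equation}
r=w-\int_{Q^2}^{\infty}\frac{\D Q'^2}{Q'^2}\,K(Q'^2).\label{eqINT}
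\end{equation}
Equation~(\ref{eqW}) states that the combination
$\hat{\bar q}=\tilde{\bar q}+w\,\tilde g/N_2$ evolves with $\gamma_{qq}$ alone,
without mixing with the gluon at this power. In terms of it, \Eq{eqSIGMA}
becomes
$\tilde\sigma=\tilde q\,[\tilde C_{q\bar q}\,\hat{\bar q}+\hat C_{qg}\,\tilde g]$
with $\hat C_{qg}=\tilde C_{q\bar q}(r-w)/N_2$. For $\mu=Q$ we obtain the
quark-gluon counterpart of \Eq{eqQQ}:
\begin{align}
\hat C_{qg}&=\tilde C^{LO}\,\frac{T_R\alphas}{2\pi N_2}\,(1-\lambda)^{-b_q/b_0}
\exp\left[G_g(\lambda)-G_g(\lambda_1)+G_q(\lambda_1)\right]\nonumber\\
&\quad\times\E^{-\gamma_E\eta}\,\Gamma(-\eta)
\left[\E^{\gamma_E\eta}\frac{\Gamma(1+\eta/2)}{\Gamma(1-\eta/2)}\right]^{\nu}
\left[1+\mathcal O(\alphas)\right],\label{eqQG}
\end{align}
where
\begin{equation}
\lambda_1=b_0\alphas L_1,\qquad
\eta=\frac{c}{b_0}\ln\frac{1-\lambda_1}{1-\lambda}.\label{eqETA}
\end{equation}
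The error estimate refers to fixed $\lambda_1<\lambda<1$ with $\eta<1$. Setting
$N_1=N_2$ gives the NLL result for the rapidity-integrated cross section. As
usual, all of these are statements about the perturbative series. They are
derived in the next three subsections.

\subsection{\label{secExp}Exponentiation to All Orders}
We first find the scales in the bare cross section. Let $P$ be the total soft
momentum. The Mellin weight is $\exp(-P\cdot z)$ with
$z=(N_1p_2+N_2p_1)/(p_1\cdot p_2)$. Since $z$ lies in the plane of $p_1$ and
$p_2$, the sum over soft states depends only on the invariants $z\cdot p_1=N_1$,
$z\cdot p_2=N_2$, and $2p_1\cdot p_2=Q^2$.

Square \Eq{eqFACT}, and divide by $|C_0|^2$ and the Born cross section. Consider
a term with $j$ collinear loops in total and with $n\ge1$ powers of $\alpha_0$
from the soft factors. Wilson lines are unchanged when their directions are
rescaled. The squared tree-level collinear factor has degree $-1$ in $p_2$ [see
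\Eq{eqTREE} below], and each collinear loop adds degree $-\eps$. At fixed $z$,
the term is therefore homogeneous of degree $0$ in $p_1$ and of degree
$-1-j\eps$ in $p_2$. Together with dimensional analysis, this makes it
proportional to
\begin{equation}
\frac{1}{N_2}\left(\alpha_0\mu_c^{-2\eps}\right)^{j}
\left(\alpha_0\mu_s^{-2\eps}\right)^{n}.\label{eqSCALING}
\end{equation}
In the quark-antiquark channel there are only Wilson lines, both degrees vanish,
and the same argument gives a series in $\alpha_0\mu_s^{-2\eps}$ that starts
with $1$. For any scale $M$, the quantity $\alpha_0M^{-2\eps}$ is a power series
in $a(M^2)$ with leading term $a(M^2)$. It follows that the ratio
\begin{equation}
R=N_2\,\sigma^0_{qg}/\sigma^0_{q\bar q}
\end{equation}
is a power series in $a_c$ and $a_s$, divisible by $a_s$, whose coefficients
depend only on $\eps$. The same is true of
$\partial R/\partial\ln Q^2
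=[\beta(a_c)\partial_{a_c}+\beta(a_s)\partial_{a_s}]R$.

Next we apply mass factorization. Each off-diagonal $Z_{ij}$, and each
coefficient function without a Born term, costs at least one power of $N$.
Therefore
\begin{align}
\sigma^0_{q\bar q}&=Z_{qq}(N_1)\,\tilde C_{q\bar q}\,Z_{qq}(N_2),\nonumber\\
\sigma^0_{qg}&=Z_{qq}(N_1)\left[\tilde C_{q\bar q}Z_{qg}(N_2)
+\tilde C_{qg}Z_{gg}(N_2)\right].
\end{align}
Dividing one equation by the other gives, with every $Z$ evaluated at $N_2$,
\begin{equation}
r=\frac{Z_{qq}}{Z_{gg}}R-N_2\frac{Z_{qg}}{Z_{gg}},\qquad
K=\frac{Z_{qq}}{Z_{gg}}\,\frac{\partial R}{\partial\ln Q^2}.\label{eqMF}
\end{equation}
The off-diagonal counterterm does not depend on $Q$ and has dropped out of $K$.

For $\eps<0$ the coupling vanishes as $k^2\to0$, order by order in $\alphas$, so
that $\ln(Z_{qq}/Z_{gg})=\int_0^{\mu^2}\delta\,\D k^2/k^2$. Define
\begin{equation}
U\big(a(M^2)\big)=\int_0^{M^2}\dk\,\Delta A\ln\frac{M^2}{k^2},\qquad
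V\big(a(M^2)\big)=\int_0^{M^2}\dk\,\Delta B .
\end{equation}
These are power series in $a(M^2)$ with coefficients depending only on $\eps$.
Inserting $L_2=\ln(\mu_c^2/k^2)-\ln(\mu_s^2/k^2)$ into $\delta$ yields
\begin{equation}
\ln\frac{Z_{qq}}{Z_{gg}}=E+U(a_c)-U(a_s)-V(a_s),
\end{equation}
where $E$ is given by \Eq{eqE} with the coupling of \Eq{eqBETA}. Thus
$K=\kappa a_s\E^EF$ holds at $\eps\ne0$ with
\begin{equation}
F=\E^{U(a_c)-U(a_s)-V(a_s)}\,\frac{1}{\kappa a_s}
\frac{\partial R}{\partial\ln Q^2}.\label{eqFDEF}
\end{equation}
This is a power series in $a_c$ and $a_s$, whose coefficients may have poles in
$\eps$.

These poles disappear when $a_s$ is traded for $\rho$. In terms of
$\rho'=\int_{k^2}^{\mu_c^2}a\,\D k'^2/k'^2$, the coupling obeys
\begin{equation}
\frac{\D a}{\D\rho'}=\eps+b_0a+b_0b_1a^2+\ldots,\qquad
a|_{\rho'=0}=a_c,\qquad a|_{\rho'=\rho}=a_s.\label{eqFLOW}
\end{equation}
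Hence $a_s=a_c+\eps\rho+\ldots$ is a power series in $a_c$ and $\rho$, and we
can write
\begin{equation}
F=\sum_{i,m\ge0}F_{im}(\eps)\,a_c^{\,i}\rho^m .\label{eqFIM}
\end{equation}
The quantities $K$, $a_s$, and $E$ are free of poles when expanded in $a_c$ at
fixed $L_2$ and $\mu/\mu_c$, and so the same holds for $F$. In that expansion
\begin{equation}
\rho=a_c\,\ell+\mathcal O(a_c^2),\qquad \ell=\frac{\E^{\eps L_2}-1}{\eps},
\end{equation}
again with coefficients free of poles.

Suppose that all $F_{im}$ with $i+m<n$ are finite at $\eps=0$. Finiteness of the
$a_c^n$ term of $F$ then requires $\sum_{m=0}^nF_{n-m,m}(\eps)\,\ell^m$ to be
finite for every $L_2$. Choose $n+1$ distinct values of $L_2$. Since
$\ell\to L_2$, the Vandermonde matrix of the corresponding values of $\ell$ has
a finite inverse at $\eps=0$, and so each $F_{n-m,m}$ is finite. By induction on
$n$, no $F_{im}$ has a pole. This establishes \Eq{eqMAIN}, with
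$F_i(\rho)=\sum_mF_{im}(0)\rho^m$.

\subsection{\label{secNLL}The NLL Function}
Equations~(\ref{eqFDEF}) and (\ref{eqFIM}) are equal as power series, so we may
set $a_s=0$ in both. This corresponds to $\mu_s\to0$ at $\eps<0$. The solution
of \Eq{eqFLOW} is then
\begin{equation}
a(\rho')=\frac{\eps}{b_0}\left[\E^{-b_0(\rho-\rho')}-1\right]+\mathcal O(\eps^2).
\label{eqSMALL}
\end{equation}
In particular, $a_c$ is $\mathcal O(\eps)$ at each order in $\rho$. Since the
$F_{im}$ are finite, it follows that
\begin{equation}
F_0(\rho)=\lim_{\eps\to0}F\big|_{a_s=0}\quad\text{at fixed }\rho,
\label{eqLIMIT}
\end{equation}
where the limit is taken order by order in $\rho$.

Only the terms with $n=1$ in \Eq{eqSCALING} contribute to $F$ at $a_s=0$. They
describe the emission of one soft quark with $t=Q^2y_1$ and transverse momentum
squared $ty_2$, dressed by collinear loops. The tree-level splitting function
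tends to $T_R$ as $y_2\to0$, for any $\eps$. Therefore
\begin{equation}
R\big|_{n=1}=\frac{\kappa\,\alpha_0\,\E^{\eps\gamma_E}}{\Gamma(1-\eps)}\,
N_2\int_0^\infty\D y_2\,y_2^{-\eps}\E^{-N_2y_2}
\int_0^\infty\frac{\D t}{t^{1+\eps}}\,\E^{-N_1t/Q^2}J_0(t)^2 .\label{eqTREE}
\end{equation}
The factors in front of the $t$ integral combine to
$\kappa\alpha_0\E^{\eps L_2}$. A power $t^x$ in $J_0^2$ contributes
$\Gamma(x-\eps)(Q^2/N_1)^{x-\eps}$ to that integral. Its derivative with respect
to $\ln Q^2$ is $\Gb(x-\eps)(\mu_c^2)^{x-\eps}$, in which the endpoint pole at
$x=\eps$ is absent. We arrive at the exact relation
\begin{equation}
F\big|_{a_s=0}=\E^{U(a_c)}\,\Gb(D-\eps)\,J_0(t)^2\Big|_{t=\mu_c^2}.
\label{eqBOUNDARY}
\end{equation}

To take the limit, note that $J_0(t)=J(t,\mu\to0)$ for $\eps<0$, because the
counterterms vanish with the coupling. We can thus obtain $J_0$ by evolving $J$
from $\mu_c$ down to zero. Equation~(\ref{eqJRG}) is unchanged at $\eps\neq0$,
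and we solve it as in Refs.~\cite{LN,LNSW}. Let
$\eta(k)=\int_{k^2}^{\mu_c^2}\Delta A\,\D k'^2/k'^2$. Differentiation shows that
the solution equal to $(t/\mu_c^2)^x$ at $\mu=\mu_c$ is
\begin{equation}
\left(\frac{t}{\mu_c^2}\right)^{x-\eta(\mu)/2}
\exp\left\{-\int_{\mu^2}^{\mu_c^2}\dk\left[\frac12\Delta A\ln\frac{\mu_c^2}{k^2}
+\chi\Big(a(k^2),x-\frac{\eta(k)}{2}\Big)\right]\right\}.\label{eqJSOL}
\end{equation}
At each order in $a_c$ and $\eps$, the actual initial condition
$J(t,\mu_c)=1+\mathcal O(a_c)$ is a polynomial in $\ln(t/\mu_c^2)$, and it has
no poles. It is reproduced by derivatives with respect to $x$ at $x=0$.

For $\mu\to0$, the first term in the exponent of \Eq{eqJSOL} is exactly
$-U(a_c)/2$. In all other terms we use $\D k^2/k^2=-\D\rho'/a$ and
\Eq{eqSMALL}. An $n$-loop term in $\Delta A$ or $\chi$ then contributes
$\mathcal O(\eps^{n-1})$, and the corrections to the initial condition
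contribute $\mathcal O(\eps)$. Only $x=0$ and the one-loop kernels survive the
limit, and $\eta(k)\to c\rho'$. The remaining integral is
\begin{equation}
\frac{\nu c}{4}\int_0^\rho\D\rho'\left[\psi\Big(1+\frac{c\rho'}{2}\Big)
+\psi\Big(1-\frac{c\rho'}{2}\Big)+2\gamma_E\right]
=\frac{\nu}{2}\ln\frac{\Gb(\eta/2)}{\Gb(-\eta/2)},
\end{equation}
with $\eta=c\rho$. Consequently
\begin{equation}
\lim_{\eps\to0}\E^{U(a_c)}J_0(t)^2=\left(\frac{t}{\mu_c^2}\right)^{-\eta}
\left[\frac{\Gb(\eta/2)}{\Gb(-\eta/2)}\right]^{\nu}.
\end{equation}
Each order in $\rho$ and $\eps$ is a polynomial in $\ln t$, so $\Gb(D-\eps)$ can
be applied term by term. It produces the factor $\Gb(-\eta)$, and
\Eq{eqLIMIT} gives \Eq{eqF0}.

\subsection{\label{secInt}Integration of the Kernel}
We return to four dimensions. Differentiating \Eq{eqMF} with respect to $\mu$
gives
\begin{equation}
\frac{\D r}{\D\ln\mu^2}=-K+\beta(\alphas)\frac{\partial r}{\partial\alphas}
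=\delta\,r-p .\label{eqRRG}
\end{equation}
Equation~(\ref{eqW}) defines a solution that does not depend on $Q$. Write
$w=\sum_{n\ge0}w_n\alphas^n$, and let $\delta_1=cL_2-b_0+b_q$ be the one-loop
coefficient of $\delta$. At order $\alphas^{n+1}$, \Eq{eqW} expresses
$(\delta_1+nb_0)w_n$ in terms of $p$ and the $w_m$ with $m<n$. Since
$\delta_1>0$ at large $N_2$, the series exists and is unique. It starts with
$w_0=\kappa/\delta_1$.

The difference $r-w$ solves the homogeneous equation, and hence
\begin{equation}
r-w=\phi(a_c,L_2)\exp\int_{\mu_c^2}^{\mu^2}\dk\,\delta ,
\end{equation}
where $\phi$ is a power series in $a_c$. As $Q\to\infty$ at fixed $\mu$, the
exponential vanishes like $a_c^{\delta_1/b_0}$. Every term of $r-w$ therefore
tends to zero, which proves \Eq{eqINT}.

To evaluate the integral, write $K=\E^{E_A}H$, where $E_A$ denotes the first two
terms of \Eq{eqE}. They satisfy
\begin{equation}
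\frac{\partial E_A}{\partial\ln Q^2}=-\bar\eta,\qquad
\bar\eta=\int_{\mu_s^2}^{\mu_c^2}\dk\,\Delta A=c\rho\,[1+\mathcal O(a_c)].
\end{equation}
An integration by parts gives
\begin{equation}
r-w=-\frac{K}{\bar\eta}-\int_{Q^2}^\infty\frac{\D Q'^2}{Q'^2}\,\frac{K}{\bar\eta}\,
\frac{\partial\ln(H/\bar\eta)}{\partial\ln Q'^2}.
\end{equation}
The ratio $H/\bar\eta$ depends on $Q'$ only through the couplings, and its
logarithmic derivative is $\mathcal O(a_c)$. Moreover, $\rho\ge a_cL_2$ along
the whole path. The new integrand is thus smaller than the original one by a
factor $\mathcal O(1/L_2)$, which is $\mathcal O(\alphas)$ at fixed
$\alphas L_2$. Hence $r-w=-K/\eta$ at NLL accuracy.

For $\mu=Q$, the first line of \Eq{eqG} shows that
$E_A=G_g(\lambda)-G_q(\lambda)-G_g(\lambda_1)+G_q(\lambda_1)$. One-loop running
suffices in the other factors. It gives \Eq{eqETA} and
$H=\kappa\alphas(1-\lambda)^{-b_q/b_0}F_0$. Multiplying by
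$\tilde C_{q\bar q}/N_2$ and using $\Gamma(1-\eta)=-\eta\,\Gamma(-\eta)$
completes the derivation of \Eq{eqQG}.

\subsection{\label{secMS}The $\MSbar$ Coefficient Function}
By Eqs.~(\ref{eqSCALING}) and (\ref{eqMF}), $r$ depends on $Q$ and $N_1$ only
through $Q^2/N_1$. At fixed $\mu$ this gives
\begin{equation}
r(N_1,N_2,Q^2)=r(N_2,N_2,Q^2N_2/N_1).\label{eqINCL}
\end{equation}
The right side involves only rapidity-integrated coefficient functions. An
inclusive calculation, such as the N$^3$LO one of Ref.~\cite{DDM}, therefore
determines the leading power of the differential quark-gluon coefficient at the
same order, including its constant terms.

The $\MSbar$ towers can also be generated without knowing $p$ to all orders. In
the first of Eqs.~(\ref{eqMF}), the last term contains only poles, and $R$
vanishes as $Q\to0$ for $\eps<0$. The four-dimensional $r$ is therefore the
$\eps^0$ coefficient of $\int_0^{Q^2}K\,\D Q'^2/Q'^2$. We set $\mu=Q$ and change
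variables to $v=[(\mu^2/\mu_c'^2)^\eps-1]/\eps$, where $\mu_c'$ is the collinear
scale at $Q'$. Then
\begin{equation}
r=[\eps^0]\int_{L_1}^{-1/\eps}\D v\,\mathcal K(v),\qquad
\mathcal K=\frac{K}{1+\eps v},\label{eqGEN}
\end{equation}
where $[\eps^0]$ extracts the coefficient at each order in $\alphas$. At each
order $\mathcal K$ is a polynomial in $v$ without poles, which has allowed us to
set $\eps=0$ in the lower limit.

Assign degree $2$ to $\alphas$, degree $1$ to $\eps$, and degree $-1$ to $L_i$
and $v$, so that $\rho$ starts at degree $1$. Equation~(\ref{eqGEN}) respects
this grading. The three highest towers thus require $\mathcal K$ through
relative degree $2$. The coefficient $b_1$, the two-loop $\Delta B$, and the
three-loop $\Delta A$ enter at degree $3$ or higher. With one-loop running, the
coupling at the scale labeled by $v$ is $\alphas(1+\eps v)/(1-b_0\alphas v)$.
Lowering the squared scale by a factor $\E^{-u}$ changes $v$ to
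$v_u=\E^{\eps u}v+(\E^{\eps u}-1)/\eps$. Equation~(\ref{eqMAIN}) then becomes
\begin{align}
\mathcal K&=\kappa\alphas\,\E^{\eps L_2}\,
(1-b_0\alphas v_{L_2})^{-b_q/b_0}\,F\nonumber\\
&\quad\times\exp\int_0^{L_2}\D u\left[-\frac{c}{b_0}\ln(1-b_0\alphas v_u)
+c\,h\,\alphas^2\Big(v_u+\frac{\eps}{2}v_u^2\Big)\right].\label{eqCALK}
\end{align}

It remains to find $F$ through degree $2$. Equation~(\ref{eqF0}) gives
$F_0=1+\zeta_2c^2\rho^2/2+\ldots$. Equations~(\ref{eqBOUNDARY}) and (\ref{eqJ1}),
with $U=ca_c/\eps^2+\ldots$, give
\begin{equation}
F\big|_{a_s=0}=\Gb(-\eps)+c\,a_c\left[\tfrac12-\zeta_2+\mathcal O(\eps)\right]
+\mathcal O(a_c^2),
\end{equation}
where $a_c=-\eps\rho+\ldots$. These conditions leave one free constant $f$:
\begin{equation}
F=1+\frac{\zeta_2}{2}(\eps+c\rho)^2+\frac{c}{2}a_c+f\,(a_c+\eps\rho).
\label{eqF2}
\end{equation}
Here it is enough to use $a_c=\alphas(1+\eps v)$ and $\rho=a_c\ell$. The
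constant is fixed in \Sec{secChecks} by the two-loop splitting function, with
the result
\begin{equation}
f=\frac{C_F}{2\pi}\left(\frac72-\zeta_2\right).\label{eqFCONST}
\end{equation}

Equations~(\ref{eqGEN})--(\ref{eqFCONST}), multiplied by
$\tilde C_{q\bar q}/N_2$, give the three highest towers of $\tilde C_{qg}$ at
every order. Writing $r=-\kappa\sum_n\alphas^nr_n$, the first terms are
\begin{subequations}\label{eqRN}
\begin{align}
r_1&=L_1+L_2,\\
r_2&=\frac{c}{12}L_2(6L_1^2+6L_1L_2+L_2^2)+\frac{b_q}{2}(L_1+L_2)^2\nonumber\\
&\quad+f(L_1+L_2)+\frac{c}{4}\left[2L_1+(1+\zeta_2)L_2\right]+\mathcal O(L^0),\\
r_3&=\frac{c^2}{48}L_2^2(2L_1+L_2)^3
+\frac{c\,b_q}{144}L_2(48L_1^3+108L_1^2L_2+72L_1L_2^2+13L_2^3)\nonumber\\
&\quad+\frac{c\,b_0}{144}L_2(24L_1^3+36L_1^2L_2+24L_1L_2^2+7L_2^3)
+\frac{b_q(b_q+b_0)}{6}(L_1+L_2)^3\nonumber\\
&\quad+\frac{c}{4}(2h+2f+c)L_1L_2(L_1+L_2)
+\frac{\zeta_2c^2}{24}L_2^2(12L_1+7L_2)\nonumber\\
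&\quad+\frac{c}{72}(8h+4f+5c)L_2^3+\mathcal O(L^2).
\end{align}
\end{subequations}
These expansions also supply the terms to be subtracted when the three towers
are matched to a fixed-order calculation.

\subsection{\label{secChecks}Comparison with Known Results}
The earlier resummation is contained in \Eq{eqGEN}. At the lowest degree,
$\mathcal K=\kappa\alphas\E^{\eps L_2}
\exp\{c\alphas[\ell v+(\ell-L_2)/\eps]\}$, and the integral is elementary. Its
upper limit gives $\kappa\,\E^{\eps L_2}\E^{-c\alphas L_2/\eps}/(c\ell)$.
Expanding $\E^{\eps L_2}/\ell$ in Bernoulli numbers $\mathsf B_n$, with
$\mathsf B_1=-\frac12$, we find
\begin{equation}
r=\frac{\kappa}{cL_2}\left\{\sum_{n\ge0}\frac{\mathsf B_n}{(n!)^2}
\left(c\alphas L_2^2\right)^n
-\exp\left[c\alphas L_2\Big(L_1+\frac{L_2}{2}\Big)\right]\right\}.
\end{equation}
For $L_1=L_2$ this is the result of Refs.~\cite{LAV,BVW}.

The splitting function provides a sharper test, since \Eq{eqRRG} gives
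$p=K+\delta\,r-\beta\,\partial r/\partial\alphas$. We insert \Eq{eqRN} and the
$\eps=0$ limit of \Eq{eqCALK}, most simply at $L_1=0$. With $L=L_2$, the result
is
\begin{align}
\frac{p}{\kappa\alphas}&=1+\alphas\left[-\frac{c}{2}L^2+\frac c2+f\right]\nonumber\\
&\quad+\alphas^2\left[\frac{c^2}{24}L^4+\frac{c(b_0-b_q)}{12}L^3
+\frac c4(\zeta_2c-2h-2f)L^2+\ldots\right]\nonumber\\
&\quad+\frac{c\,\alphas^3}{144}\Big\{c(2b_q-b_0)L^5
-\big[(b_q-b_0)(b_q-2b_0)\nonumber\\
&\hspace{7em}-8ch-10cf+(1+6\zeta_2)c^2\big]L^4+\ldots\Big\}+\ldots .\label{eqP}
\end{align}
The known two-loop splitting function~\cite{FP} has the form of the first
bracket, with the constant $[C_A+C_F(\frac52-\zeta_2)]/(2\pi)$. This gives
\Eq{eqFCONST}, and no freedom remains.

To compare the higher orders, we convert to momentum space and expand the
singlet splitting function, which corresponds to $2n_f\gamma_{qg}$, as
$\sum_n(\alphas/4\pi)^{n+1}P^{(n)}_{qg}$. With $C_{AF}=C_A-C_F$,
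$\beta_0=4\pi b_0$, $T_R=\frac12$, and $L_x=\ln(1-x)$, \Eq{eqP} becomes
\begin{align}
P^{(2)}_{qg}/n_f&=\tfrac43C_{AF}^2L_x^4-\tfrac23C_{AF}(\beta_0-3C_F)L_x^3\nonumber\\
&\quad-C_{AF}\left[\left(\tfrac{268}{9}-8\zeta_2\right)C_A+(28-8\zeta_2)C_F
-\tfrac{40}{9}n_f\right]L_x^2+\ldots,\\
P^{(3)}_{qg}/n_f&=\tfrac29C_{AF}^2(\beta_0-6C_F)L_x^5
+\Big[\left(\tfrac{293}{27}-\tfrac{80}{9}\zeta_2\right)C_{AF}^3
+\left(\tfrac{4477}{162}-8\zeta_2\right)C_{AF}^2C_F\nonumber\\
&\quad-\tfrac{13}{81}C_{AF}C_F^2-\tfrac{116}{81}C_{AF}^2n_f
+\tfrac{17}{81}C_{AF}C_Fn_f-\tfrac{4}{81}C_{AF}n_f^2\Big]L_x^4+\ldots .
\end{align}
The first expression agrees with the three-loop calculation of Ref.~\cite{VMV}.
The second agrees with the four-loop prediction of Refs.~\cite{SMVV,ASV}, which
was obtained from DIS. The $L_x^2$ term at three loops tests the factor
$\Gb(-\eta)$ in \Eq{eqF0}, which contributes $\zeta_2c^2\alphas^2L^2/2$ to
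\Eq{eqP}. The factor raised to the power $\nu$ first enters $K$ at order
$\alphas^4$, below the third tower, and is not tested by these comparisons.

The LPP cross section gives one more test. We set $L_1=L_2=L$ in \Eq{eqRN} and
use $\tilde C_{q\bar q}/\tilde C^{LO}
=1+(\alphas C_F/\pi)(2L^2+4\zeta_2-4)+\ldots$~\cite{WO}. In momentum space, the
coefficient of $T_R(\alphas/4\pi)^2$ in the rapidity-integrated quark-gluon
channel is then
\begin{equation}
C_A\left[\tfrac{26}{3}L_x^3+(6-24\zeta_2)L_x\right]
+C_F\left[\tfrac{70}{3}L_x^3-12L_x^2-(42+16\zeta_2)L_x\right]+\mathcal O(L_x^0),
\end{equation}
which is the threshold limit of the NNLO result of Ref.~\cite{HNM}.

\subsection{\label{secPresc}Resummation Prescriptions}
Like \Eq{eqQQ}, the new formula has a Landau singularity at $\lambda=1$. It also
has a pole at $\eta=1$, which is reached earlier, on the curve
\begin{equation}
1-\lambda=(1-\lambda_1)\,\E^{-b_0/c}.
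\end{equation}
For four flavors this corresponds to $a_s/a_c=\E^{5/4}\approx3.5$. Neither
singularity is present at any finite order. In the minimal
prescription~\cite{CMNT}, as adapted to two Mellin variables in Ref.~\cite{WO},
the contours should therefore pass to the left of both.

The pole of \Eq{eqQG} at $\eta=0$ has a different origin. It reflects the term
$w_0\simeq\kappa/(cL_2)$ that was moved into $\hat{\bar q}$, and it is absent
from $K$ and from the $\MSbar$ ratio $r$.

\section{\label{secConclude}Conclusions}
We have extended the double-Mellin resummation of the LPP rapidity and $x_F$
distributions to the quark-gluon channel. The $Q^2$ derivative of the ratio of
the two channels exponentiates to all logarithmic orders, and its NLL form is
given by Eqs.~(\ref{eqMAIN}) and (\ref{eqF0}). Integrating it yields \Eq{eqQG},
which has the same logarithmic accuracy as the quark-antiquark formula of
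Ref.~\cite{WO}. The derivation uses the three published results of \Sec{secQG}
and requires no loop corrections to the soft function.

The closed NLL formula applies when the antiquark distribution is defined so as
to diagonalize the large-$N$ evolution. The conversion to $\MSbar$ is fixed by
the splitting functions through \Eq{eqW}. We have resummed that conversion only
through three towers. The $\MSbar$ coefficient function is thus known through
three towers, compared with one before, and the dependence of the ratio $r$ on
$Q$ and $N_1$ is known at full NLL accuracy.

No numerical study or PDF fit has been attempted here. The three $\MSbar$ towers
match the accuracy already available for the gluon coefficient function in
DIS~\cite{ASV,ALV}, so the gluon-initiated threshold logarithms of both
processes can now be included in a global fit at the same level.

\begin{thebibliography}{99}
\bibitem{Sterman} G.~Sterman, Nucl. Phys. B \textbf{281}, 310 (1987).
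\bibitem{CT} S.~Catani and L.~Trentadue, Nucl. Phys. B \textbf{327}, 323 (1989).
\bibitem{WO} D.~Westmark and J.~F.~Owens, Phys. Rev. D \textbf{95}, 056024
(2017), arXiv:1701.06716.
\bibitem{BDDR} P.~Banerjee, G.~Das, P.~K.~Dhani, and V.~Ravindran, Phys. Rev. D
\textbf{98}, 054018 (2018), arXiv:1805.01186.
\bibitem{AMRST} A.~H.~Ajjath, P.~Mukherjee, V.~Ravindran, A.~Sankar, and
S.~Tiwari, arXiv:2010.00079.
\bibitem{BLVW} R.~van Bijleveld, E.~Laenen, L.~Vernazza, and G.~Wang,
arXiv:2308.00230.
\bibitem{LMT} G.~Lustermans, J.~K.~L.~Michel, and F.~J.~Tackmann,
arXiv:1908.00985.
\bibitem{MV} B.~Mistlberger and G.~Vita, arXiv:2502.17548.
\bibitem{DFRT} L.~De Ros, S.~Forte, G.~Ridolfi, and D.~M.~Tagliabue,
arXiv:2601.04309.
\bibitem{LAV} N.~A.~Lo Presti, A.~A.~Almasy, and A.~Vogt, arXiv:1407.1553.
\bibitem{BVW} M.~van Beekveld, L.~Vernazza, and C.~D.~White, arXiv:2109.09752.
\bibitem{BJV} A.~Broggio, S.~Jaskiewicz, and L.~Vernazza, arXiv:2306.06037.
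\bibitem{LNSW} Z.~L.~Liu, M.~Neubert, M.~Schnubel, and X.~Wang,
arXiv:2112.00018.
\bibitem{BJSW} M.~Beneke, Y.~Ji, E.~S\"underhauf, and X.~Wang, arXiv:2502.01973.
\bibitem{Vogt} A.~Vogt, arXiv:1005.1606.
\bibitem{ASV} A.~A.~Almasy, G.~Soar, and A.~Vogt, arXiv:1012.3352.
\bibitem{ALV} A.~A.~Almasy, N.~A.~Lo Presti, and A.~Vogt, arXiv:1511.08612.
\bibitem{BGJSVW} M.~Beneke, M.~Garny, S.~Jaskiewicz, R.~Szafron, L.~Vernazza,
and J.~Wang, JHEP \textbf{10}, 196 (2020), arXiv:2008.04943.
\bibitem{BSS} M.~Beneke, M.~Schnubel, and R.~Szafron, arXiv:2608.25502. This
work also introduces PDFs that differ from the $\MSbar$ ones near the endpoint.
\bibitem{SMVV} G.~Soar, S.~Moch, J.~A.~M.~Vermaseren, and A.~Vogt,
arXiv:0912.0369.
\bibitem{Korchemsky} G.~P.~Korchemsky, Mod. Phys. Lett. A \textbf{4}, 1257
(1989).
\bibitem{VMV} A.~Vogt, S.~Moch, and J.~A.~M.~Vermaseren, Nucl. Phys. B
\textbf{691}, 129 (2004).
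\bibitem{LN} B.~O.~Lange and M.~Neubert, Phys. Rev. Lett. \textbf{91}, 102001
(2003).
\bibitem{DDM} C.~Duhr, F.~Dulat, and B.~Mistlberger, Phys. Rev. Lett.
\textbf{125}, 172001 (2020).
\bibitem{FP} W.~Furmanski and R.~Petronzio, Phys. Lett. B \textbf{97}, 437
(1980).
\bibitem{HNM} R.~Hamberg, W.~L.~van Neerven, and T.~Matsuura, Nucl. Phys. B
\textbf{359}, 343 (1991); \textbf{644}, 403(E) (2002).
\bibitem{CMNT} S.~Catani, M.~L.~Mangano, P.~Nason, and L.~Trentadue, Nucl. Phys.
B \textbf{478}, 273 (1996).
\end{thebibliography}
\end{document}
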